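\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\mv}{\mathcal{MV}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\bi}{{\bf i}}
\newcommand{\bj}{{\bf j}}
\newcommand{\AM}{\mathrm{AM}}
\newcommand{\val}{\mathop{\rm val}\nolimits}
\newcommand{\Ad}{\mathop{\rm Ad}\nolimits}
\newcommand{\pair}[2]{\langle #1,\,#2 \rangle}
\newcommand{\ol}[1]{\overline{#1}}

\numberwithin{equation}{subsection}

\makeatletter
\renewcommand\section{\@startsection{section}{1}{0pt}
{-3.5ex plus -1ex minus -.2ex}{1.0ex plus .2ex}{\large\bf}}
\renewcommand\subsection{\@startsection{subsection}{2}{0pt}
{2.5ex plus 1ex minus .2ex}{-1em}{\bf}}
\makeatother

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
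\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{\Large\bf The Anderson-Mirkovi\'c conjecture and the Kashiwara \\
operators on Mirkovi\'c-Vilonen polytopes in all finite types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a simple Lie algebra of any type, we construct the lowering
Kashiwara operators on Mirkovi\'c-Vilonen polytopes without
the tropical Pl\"ucker relations and without folding.
The new vertices are obtained by filling in Bruhat intervals.
They are also obtained by moving the old vertices in directions
read off from Berenstein-Zelevinsky trails, which gives a formula for
the Kashiwara operators on the Lusztig data of every reduced word.
In addition, we find all the nodes at which the original
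Anderson-Mirkovi\'c conjecture is true. It fails at every node
in types $D$ and $E$, which answers a question of Jiang and Sheng.
\end{abstract}

\section{Introduction.}

Let $\Fg$ be a complex simple Lie algebra, with simple roots $\alpha_j$,
simple coroots $h_j$, $j \in I$, and Weyl group $W$.
Anderson (\cite{A}) introduced the Mirkovi\'c-Vilonen (MV) polytopes
as the moment polytopes of the cycles of \cite{MV}.
By the work of Kamnitzer (\cite{Kam1}, \cite{Kam2}), they are
cut out among the integral pseudo-Weyl polytopes by the tropical
Pl\"ucker relations, and they realize the crystal $\mathcal{B}(\infty)$
of the Langlands dual $\Fg^{\vee}$.
If $P$ is an MV polytope with vertices $(\mu_w)_{w \in W}$, then
the lowering Kashiwara operator $f_j$ sends $\mu_e$ to $\mu_e-h_j$
and fixes the $\mu_w$ with $s_jw<w$. The other vertices of $f_jP$
are given only implicitly, by the tropical Pl\"ucker relations.

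The Anderson-Mirkovi\'c (AM) conjecture predicts these vertices by means of
one affine reflection. Kamnitzer (\cite{Kam2}) showed that
it is true in type $A$ (see also \cite{Sa}) and false in type $C_3$.
Naito and Sagaki (\cite{NS}) proved a modified version in types $B$ and $C$,
stated in terms of an auxiliary polytope of type $A$.
Folding is available for every diagram automorphism (\cite{H}),
but starting from type $A$ it reaches no further types.
In general type, Jiang and Sheng (\cite{JS}) proved that $f_jP$ contains
all the points prescribed by the conjecture, and located the facets of $f_jP$
whose chamber weight $\gamma$ satisfies $\pair{\gamma}{h_j}=1$.
They also determined $f_jP$ when $P$ lies far enough along its $j$-string.
They left open whether the AM conjecture holds in types $D$ and $E$.

In this paper we describe the whole of $f_jP$, for every $\Fg$, $j$, and $P$,
by arguments which do not depend on the type.
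Our first description (Theorem~\ref{thm:ggms}) uses only convex geometry and
the Bruhat order. Given a point $h$, call a vertex $\mu_w$ active at $h$ if
it minimizes $\pair{w\rho}{\mu_w-h}$ among the vertices known so far.
Start with the vertices of $f_jP$ listed above. If $\mu_u$ and $\mu_v$ are
active at $h$, and the vertex for some $w$ with $u<w<v$ is still missing,
then adjoin the point
\begin{equation*}
h+wu^{-1}(\mu_u-h),
\end{equation*}
always choosing $h$ with $\pair{\alpha_j}{h}$ as small as possible.
We prove that this yields exactly the vertices of $f_jP$.
The reflection of Anderson and Mirkovi\'c is the special case of this formula
in which $wu^{-1}=s_j$ and $h$ lies on their mirror.

Our second description (Theorem~\ref{thm:trail}) computes a given vertex
from the edge lengths of $P$ along a single path through it.
These lengths assign a cost to each Berenstein-Zelevinsky trail
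in the $j$-th fundamental representation, and it is known (\cite[\S3]{BZ2})
that the least cost determines the crystal function $\varepsilon_j(P)$.
We show that there is a lowest trail of least cost, and that its weights
are the directions in which the vertices move.
Let $\theta_j$ be the coefficient of $\alpha_j$ in the highest root.
Then $f_j$ is one such move if $\theta_j=1$, a composition of at most
two moves in the classical types, and of at most twelve in general.
This is a formula for $f_j$ on the Lusztig data of an arbitrary reduced word.
Formulas of this kind were known for certain words adapted to quivers
(Reineke \cite{R}; see \cite{Z} for the link with string cones),
for simply braided words (\cite{SST}), and for all words in type $A$
(Genz, Koshevoy, and Schumann \cite{GKS}). For skew-symmetric cluster algebras,
Fei (\cite{F}) expresses crystal operators by generic ranks of morphisms.
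We also record a closed formula for every facet of $f_jP$
(Proposition~\ref{prop:bz}).

Finally, we settle the original conjecture (Theorem~\ref{thm:class}):
it holds for the pair $(\Fg,j)$ if and only if $\Fg$ is of type $A$ or
the node $j$ lies on no single bond of the Dynkin diagram.
Thus it is true in type $G_2$, and false at every node in types $D$, $E$, and $F$.
We should point out that, unlike the statements in \cite{Kam2} and \cite{NS},
our descriptions do not present $f_jP$ by means of the smallest polytope
containing a list of points given in advance.

In section~\ref{sec:lift} we lift MV polytopes to totally positive elements,
and show that their active vertices form Bruhat intervals.
Section~\ref{sec:desc} contains the descriptions of $f_j$, and
section~\ref{sec:am} treats the original conjecture.

\section{Mirkovi\'c-Vilonen polytopes and their geometric lifts.}
\label{sec:lift}

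\subsection{Mirkovi\'c-Vilonen polytopes.}
\label{subsec:mv}

Let $\Fh$ be the Cartan subalgebra of $\Fg$, and $E_i,\,F_i$, $i \in I$,
the Chevalley generators. We write $\Lambda_i$ and $\Lambda_i^{\vee}$ for
the fundamental weights and coweights, $\rho$ and $\rho^{\vee}$ for
their sums, and $\Fh_{\BZ} \subset \Fh_{\BR}$ for the $\BZ$-span and
the $\BR$-span of the $h_i$. The elements of
$\Gamma:=\bigcup_i W\Lambda_i$ are the chamber weights.
Throughout, $<$ is the strong Bruhat order on $W$, and
$m$ is the length of the longest element $w_0$.
Let $G$ be the split, simply-connected group with Lie algebra $\Fg$,
with its usual subgroups $T$, $B=TN$, and $B_-=TN_-$.
We set $x_i(t):=\exp(tE_i)$ and $y_i(t):=\exp(tF_i)$.

A pseudo-Weyl polytope $P \subset \Fh_{\BR}$ is the convex hull of
a collection $(\mu_w)_{w \in W}$, its GGMS datum, such that $\mu_{w_0}=0$ and
$\mu_{ws_i}-\mu_w \in \BR_{\ge 0}\,wh_i$ for all $w$ and $i$.
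The number $M_{\gamma}=M_{\gamma}(P):=\min_{h \in P}\pair{\gamma}{h}$
equals $\pair{\gamma}{\mu_w}$ if $\gamma=w\Lambda_i$.
The length of an edge, that is, the coefficient of $wh_i$ in
$\mu_{ws_i}-\mu_w$, is
\begin{equation} \label{eq:length}
-M_{w\Lambda_i}-M_{ws_i\Lambda_i}
-\sum_{l \ne i}\pair{\alpha_i}{h_l}M_{w\Lambda_l}.
\end{equation}
Conversely, a collection $(M_{\gamma})_{\gamma \in \Gamma}$ with all
$M_{w_0\Lambda_i}=0$ comes from a pseudo-Weyl polytope if the numbers
\eqref{eq:length} are nonnegative (\cite[\S2]{Kam1}).
For an MV polytope, this collection is called the BZ datum.

For a reduced word $\bi=(i_1,\dots,i_m)$ for $w_0$, we set
$w_k:=s_{i_1}\cdots s_{i_k}$ and $\beta_k^{\vee}:=w_{k-1}h_{i_k}$.
The Lusztig datum $\psi_{\bi}(P)=(L_1,\dots,L_m)$ is defined by
$\mu_{w_k}-\mu_{w_{k-1}}=L_k\beta_k^{\vee}$.
We also set $y_{\bi}(t):=y_{i_1}(t_1)\cdots y_{i_m}(t_m)$.
From now on we fix $j \in I$ and a reduced word $\bj$ for $w_0$
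beginning with $j$, and put
\begin{equation*}
W_+:=\{w \in W \mid s_jw>w\}, \qquad W_-:=\{w \in W \mid s_jw<w\}.
\end{equation*}
We need the following facts about the set $\mv$ of MV polytopes.

\begin{thm}[{\cite[\S7]{Kam1}, \cite[Theorem~5.2]{BZ2}, \cite[\S3]{Kam2}}]
\label{thm:known}
\mbox{}

\noindent
{\rm (1)} Each map $\psi_{\bi}:\mv \to \BZ_{\ge 0}^m$ is a bijection.

\noindent
{\rm (2)} The map $y_{\bi'}^{-1} \circ y_{\bi}$ is given by subtraction-free
rational expressions, and $\psi_{\bi'} \circ \psi_{\bi}^{-1}$ is
its $(\min,+)$-tropicalization.

\noindent
{\rm (3)} The operator $f_j$ adds $1$ to the first entry of $\psi_{\bj}(P)$.
The GGMS datum $(\mu_w')$ of $f_jP$ satisfies
\begin{equation*}
\text{\rm (i)}\ \ \mu_w'=\mu_w \ \text{ for } w \in W_-, \qquad
\text{\rm (ii)}\ \ \mu_e'=\mu_e-h_j.
\end{equation*}
\end{thm}

Set $c:=M_{\Lambda_j}-M_{s_j\Lambda_j}-1$ and $\sigma(h):=s_jh+ch_j$.
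We call $\pair{\alpha_j}{h}$ the \emph{level} of $h \in \Fh_{\BR}$;
thus $\sigma$ is the reflection in the hyperplane of level $c$.
The \emph{AM conjecture for $(\Fg,j)$} states that, for every $P \in \mv$,
$f_jP$ is the smallest pseudo-Weyl polytope $P'$ satisfying (i), (ii), and

\vspace{1.5mm}
(iii) $\mu_w \in P'$ for all $w \in W_+$,

(iv) $\sigma(\mu_w) \in P'$ for all $w \in W_-$ with
$\pair{\alpha_j}{\mu_w} \ge c$.
\vspace{1.5mm}

By Theorem~\ref{thm:known}\,(2), each vertex of $P \in \mv$ is given by a
continuous, positively homogeneous, piecewise-linear function of $\psi_{\bi}(P)$.
Evaluating these functions on $\BR_{\ge 0}^m$, we obtain the
\emph{real MV polytopes}, for which parts (1) and (2) hold with $\BR$ in
place of $\BZ$. For such a polytope $P$ and $a \in \BR$, we define $f_j^aP$
by adding $a$ to the first entry of $\psi_{\bj}(P)$, provided that
the sum is nonnegative. It depends continuously on $(P,a)$.

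\subsection{Geometric lifts.}

Let $\CK$ be the field of fractions of the ring of finite sums
$\sum b_rq^r$, with $b_r,\,r \in \BR$. We view its elements as real functions
of a small $q>0$. This makes $\CK$ an ordered field, with a valuation
such that $\val q^r=r$. A \emph{lift} of a real MV polytope $P$ is an element
$y=y_{\bi}(t)$ with $t \in \CK_{>0}^m$ and $\val t=\psi_{\bi}(P)$.
By Theorem~\ref{thm:known}\,(2), this notion does not depend on $\bi$.
Given $\bi$, we write $y=y_{\le k}\,y_{>k}$, where $y_{\le k}$ is
the product of the first $k$ factors.

Let $\ol{w}$ be the representative of $w \in W$ built from
$\ol{s}_i:=x_i(-1)y_i(1)x_i(-1)$. For a dominant integral weight $\lambda$,
let $V(\lambda)$ be the irreducible module with highest weight vector
$v_{\lambda}$, and let $v_{\lambda}^{\ast}$ be the ($N_-$-invariant) linear form
which takes the coefficient of $v_{\lambda}$. We set
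\begin{equation*}
v_{w\lambda}:=\ol{w}v_{\lambda}, \qquad
\Delta_{w\lambda}(g):=v_{\lambda}^{\ast}(gv_{w\lambda}).
\end{equation*}
A lift $y$ lies in $Bw_0B$, so there is a unique $g \in B(\CK)$ with
$g\ol{w}_0 \in yN$; we call it the \emph{frame} of $y$.
The next lemma is a form of the Chamber Ansatz of \cite{BZ1}
(cf. \cite{Kam1}). We prove it in order to fix the conventions.

\begin{lem} \label{lem:ansatz}
Let $y=y_{\bi}(t)$ be a lift of $P$, with frame $g$. For $0 \le k \le m$,
\begin{equation} \label{eq:ansatz}
gv_{w_k\lambda}=\Delta_{w_k\lambda}(g)\,y_{\le k}v_{\lambda}, \qquad
\Delta_{w_k\lambda}(g)=\prod_{l>k}t_l^{-\pair{w_k\lambda}{\beta_l^{\vee}}}.
\end{equation}
In particular, $\Delta_{\gamma}(g)>0$ and
$\val\Delta_{\gamma}(g)=M_{\gamma}(P)$ for all $\gamma \in \Gamma$.
\end{lem}

\begin{proof}
Put $\dot{s}_k:=t_k^{-h_{i_k}}\ol{s}_{i_k}$. A computation in $SL_2$ gives
$y_{i_k}(t_k)=x_{i_k}(t_k^{-1})\,\dot{s}_k\,x_{i_k}(t_k^{-1})$.
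Since $\bi$ is reduced, $y_{\le k} \in N\dot{s}_1\cdots\dot{s}_kN$ and
$y_{>k} \in N\dot{s}_{k+1}\cdots\dot{s}_mN$.
Write $y=x\dot{s}_1\cdots\dot{s}_mx'$ with $x,\,x' \in N$.
A factorization of $y$ along $Bw_kB \cdot Bw_k^{-1}w_0B$ is unique up to $B$.
Hence $x\dot{s}_1\cdots\dot{s}_k=y_{\le k}b$ with $b \in B$, and
comparing $N$-double cosets shows that $b \in N$. Now
\begin{equation*}
\dot{s}_1\cdots\dot{s}_k=\Bigl(\prod_{l \le k}t_l^{-\beta_l^{\vee}}\Bigr)\ol{w}_k,
\qquad \text{so that} \qquad g=x\prod_{l \le m}t_l^{-\beta_l^{\vee}}.
\end{equation*}
Applying $g$ to $\ol{w}_kv_{\lambda}$, we obtain \eqref{eq:ansatz}.
The last assertion follows, since $\mu_{w_k}=-\sum_{l>k}L_l\beta_l^{\vee}$
and every $w \in W$ is a $w_k$ for some $\bi$.
\end{proof}

We next lift $f_j^a$, as in the theory of geometric crystals (\cite{BeK}).
Put $\kappa:=\Delta_{\Lambda_j}(g)/\Delta_{s_j\Lambda_j}(g)$, so that
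$\val\kappa=c+1$. For $\gamma \in \Gamma$, we define a polynomial over $\CK$ by
\begin{equation*}
\Phi_{\gamma}(z)=\sum_r\Phi_{\gamma,r}z^r
:=\Delta_{\gamma}\bigl(g\,y_j((z-1)\kappa)\bigr).
\end{equation*}

\begin{prop} \label{prop:poly}
Assume that $f_j^aP$ is defined.

\noindent
{\rm (1)} For each $z \in \CK_{>0}$ with $\val z=-a$, the polytope $f_j^aP$ has
a lift whose frame lies in $N_-\,g\,y_j((z-1)\kappa)$.

\noindent
{\rm (2)} We have $M_{\gamma}(f_j^aP)=\min_r(\val\Phi_{\gamma,r}-ra)$.
In particular, this is a concave, piecewise-linear function of $a$.

\noindent
{\rm (3)} Let $d:=\pair{\gamma}{h_j}>0$. There are $m_r \in \BR \cup \{\infty\}$,
with $m_0=M_{\gamma}$ and $m_d=M_{s_j\gamma}+(c+1)d$, such that
$M_{\gamma}(f_j^aP)=\min_{0 \le r \le d}(m_r-ra)$ for all $a \ge 0$.
\end{prop}

\begin{proof}
Write $y=y_{\bj}(t)$. Then $y':=y_j(t_1/z-t_1)\,y$ is a lift of $f_j^aP$.
Put $g':=y_j(t_1/z-t_1)\,g\,y_j((z-1)\kappa)$. Clearly $g'\ol{w}_0 \in y'N$,
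and $g'$ lies in the parabolic subgroup $B \cup Bs_jB$.
By \eqref{eq:ansatz} with $k=0,\,1$,
\begin{equation*}
g\,y_j((z-1)\kappa)\,v_{\Lambda_j}
=\Delta_{\Lambda_j}(g)\bigl(zv_{\Lambda_j}+(z-1)t_1v_{s_j\Lambda_j}\bigr).
\end{equation*}
Hence $g'v_{\Lambda_j}=z\Delta_{\Lambda_j}(g)v_{\Lambda_j}$, so $g' \in B$,
and $g'$ is the frame of $y'$. This proves (1), and
Lemma~\ref{lem:ansatz} gives $M_{\gamma}(f_j^aP)=\val\Phi_{\gamma}(z)$.
Taking $z=bq^{-a}$ with $b>0$ generic, we get (2).
For (3), take $z=1+bq^{-a}$ with $b>0$ generic, and expand $\Phi_{\gamma}$
in powers of $z-1$. The constant term is $\Delta_{\gamma}(g)$, and
the top term is $\kappa^d\Delta_{s_j\gamma}(g)(z-1)^d$.
\end{proof}

In particular, we recover the inequality of Jiang and Sheng (\cite{JS}):
\begin{equation} \label{eq:am}
M_{\gamma}(f_jP) \le M_{\gamma}^{\AM}(P):=\min(M_{\gamma},\,M_{s_j\gamma}+cd)
\qquad \text{if } d=\pair{\gamma}{h_j}>0.
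\end{equation}

\subsection{Active intervals.}

Let $P$ be an MV polytope, and $h \in \Fh_{\BR}$.
We say that $w \in W$ is \emph{active for $P$ at $h$} if it minimizes
$\pair{w\rho}{\mu_w-h}$ over $W$. The terminology follows
Boretsky, Dykes, and Kamnitzer (\cite{BDK}). For type $A$, the next
proposition is contained in their work, which builds on \cite{JLLO} and \cite{BEW}.

\begin{prop} \label{prop:active}
The elements active for $P$ at $h$ form a Bruhat interval $[u,v]$,
and $w^{-1}(\mu_w-h)$ is the same for all $w \in [u,v]$.
Moreover, $v$ is active at $h-\epsilon\rho^{\vee}$ for all small $\epsilon>0$.
\end{prop}

\begin{proof}
We use two results on total positivity. First, an element of $N(\BR)$ on which
all $\Delta_{\gamma}$, $\gamma \in \Gamma$, are positive is totally positive
(\cite[Theorem~1.5]{BZ1}). Second, for a totally nonnegative flag, that is,
a limit of totally positive ones, the set of $w \in W$ at which the Pl\"ucker
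coordinate $\Delta_{w\rho}=\prod_i\Delta_{w\Lambda_i}$ is nonzero is
a Bruhat interval (\cite[Theorem~7.1]{TW}). Here we identify
$B_-\backslash G$ with $G/B$ by transposition.

Let $g$ be the frame of a lift of $P$. By Lemma~\ref{lem:ansatz} and
the first result, the flag $B_-gq^{-h}$ is totally positive for small $q>0$.
It is determined by the linear forms
\begin{equation} \label{eq:xi}
\xi_i:=v_{\Lambda_i}^{\ast} \circ gq^{-h}, \qquad i \in I.
\end{equation}
Let $p_i$ be the least valuation of a coordinate of $\xi_i$.
As $q \to 0$, the forms $q^{-p_i}\xi_i$ have nonzero limits, which define
a totally nonnegative flag. Let $[u,v]$ be its Bruhat interval. We have
\begin{equation*}
\pair{\Lambda_i}{w^{-1}(\mu_w-h)}=\val\xi_i(v_{w\Lambda_i}) \ge p_i,
\end{equation*}
and equality holds for all $i$ if and only if $w \in [u,v]$.
This proves the first two assertions. The last one holds because
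$v$ minimizes $\pair{w\rho}{\rho^{\vee}}$ over $w \in [u,v]$.
\end{proof}

\begin{lem} \label{lem:compare}
Let $P \in \mv$, and let $(\mu_w')$ be the GGMS datum of $f_jP$.

\noindent
{\rm (1)} If $h$ has level less than $c$, then the same elements $w$ are
active at $h$ for $P$ and for $f_jP$, and they satisfy $\mu_w'=\mu_w$.

\noindent
{\rm (2)} If $w \in W_-$ is active for $f_jP$ at $h$, then
the level of $h$ is at most $c$. If it equals $c$,
then $\mu_{s_jw}'=\sigma(\mu_w)$.
\end{lem}

\begin{proof}
(1) By Proposition~\ref{prop:poly}\,(1) with $z=1+q^{-1}$, the forms
\eqref{eq:xi} for $f_jP$ can be taken to be
$\xi_i \circ y_j(\kappa q^{-1-\pair{\alpha_j}{h}})$.
The argument of $y_j$ has valuation $c-\pair{\alpha_j}{h}>0$.
Hence neither the $p_i$ nor the limit flag changes.

(2) Put $D:=\pair{s_jw\rho}{h_j}>0$. For each $i$, we have
$M_{s_jw\Lambda_i}(f_jP) \le M_{w\Lambda_i}(f_jP)+c\pair{s_jw\Lambda_i}{h_j}$
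by (i) and \eqref{eq:am}. Summing over $i$, we obtain
\begin{equation*}
\pair{s_jw\rho}{\mu_{s_jw}'-h} \le
\pair{w\rho}{\mu_w'-h}+D\bigl(c-\pair{\alpha_j}{h}\bigr).
\end{equation*}
So the level of $h$ is at most $c$. If it equals $c$, then $s_jw$ is active too,
and Proposition~\ref{prop:active} gives
$\mu_{s_jw}'=h+s_j(\mu_w-h)=\sigma(\mu_w)$.
\end{proof}

\section{Descriptions of the lowering Kashiwara operators $f_j$.}
\label{sec:desc}

\subsection{Description of $f_j$ in terms of GGMS data.}

Suppose that points $\mu_w' \in \Fh_{\BR}$ are given for the elements $w$ of
a subset $S \subset W$. For $h \in \Fh_{\BR}$, let $S(h)$ be the set of
elements which minimize $\pair{w\rho}{\mu_w'-h}$ over $S$.

\begin{dfn}
A \emph{gap} is a pair $(h,w)$, with $h \in \Fh_{\BR}$ and $w \in W \setminus S$,
such that $u<w<v$ for some $u,\,v \in S(h)$. Its level is that of $h$.
To \emph{fill} the gap is to adjoin $w$ to $S$ and to set
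\begin{equation} \label{eq:fill}
\mu_w':=h+wu^{-1}(\mu_u'-h).
\end{equation}
\end{dfn}

\begin{thm} \label{thm:ggms}
Let $P \in \mv$. Start with $S=W_- \cup \{e\}$, and with the points $\mu_w'$
given by {\rm (i)} and {\rm (ii)}. As long as $S \ne W$, there exists a gap of
least level; fill any such gap. Whatever choices are made, the resulting
collection $(\mu_w')_{w \in W}$ is the GGMS datum of $f_jP$.
\end{thm}

\begin{proof}
In this proof, $(\mu_w')_{w \in W}$ denotes the true GGMS datum of $f_jP$,
so that $W(h)$ is the interval of Proposition~\ref{prop:active}.
Let $W_- \cup \{e\} \subset S \subsetneq W$. By induction, it is enough
to show that $(\mu_w')_{w \in S}$ has a gap of least level, and that
\eqref{eq:fill} holds for every such gap.

The set $R_w:=\{h \mid w \in W(h)\}$ is a closed convex polyhedron.
It is nonempty, since it contains the large multiples of $w\rho^{\vee}$.
If $w \notin S$, then $w \in W_+$, so $w\rho-s_jw\rho$ is a positive multiple of
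$\alpha_j$. Comparing $w$ with $s_jw$, we see that the level is bounded
below on $R_w$. Hence the level attains a minimum $\tau$ on
$\bigcup_{w \notin S}R_w$.

If $h$ has level less than $\tau$, then $W(h) \subset S$. So $S(h)=W(h)$ is
an interval, and there is no gap at $h$. If $h$ has level $\tau$, then
by continuity the minima of $\pair{w\rho}{\mu_w'-h}$ over $S$ and over $W$
still agree, so that $S(h)=S \cap W(h)$. Therefore a gap $(h,w)$ of level $\tau$
satisfies $u,\,w,\,v \in W(h)$, and \eqref{eq:fill} follows from
Proposition~\ref{prop:active}.

It remains to find a gap of level $\tau$. Among the $w \notin S$ for which
$R_w$ contains a point $h$ of level $\tau$, choose one that is minimal in
the Bruhat order. Put $\zeta:=\sum_{i \ne j}\Lambda_i^{\vee}$; it has level $0$,
and its stabilizer in $W$ is $\{e,s_j\} \subset S$.
Hence $\pair{w\rho}{\zeta}<\pair{\rho}{\zeta}$, and the ray
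$h+\BR_{\ge 0}\zeta$ eventually leaves $R_w$.
Replace $h$ by the last point of this ray in $R_w$, and write $W(h)=[u,v]$.
Some $w' \in W(h)$ satisfies $\pair{w'\rho}{\zeta}>\pair{w\rho}{\zeta}$,
since otherwise the ray would stay in $R_w$ beyond $h$.
As $\zeta$ is dominant, $w' \not\ge w$. Thus $u<w$, and $u \in S$ by
the minimality of $w$. Also, $R_v$ contains a point $h-\epsilon\rho^{\vee}$
of level less than $\tau$, so $v \in S$, and in particular $w<v$.
Therefore $(h,w)$ is a gap. This proves the theorem.
\end{proof}

\begin{rem}
(1) The proof allows us to start from any larger set of correct vertices.
By Lemma~\ref{lem:compare}, we may put in at the outset
$\mu_w'=\mu_w$ whenever $w$ is active for $P$ at a point of level less than $c$.
We may also put in $\mu_{s_jw}'=\sigma(\mu_w)$ whenever $w \in W_-$ is active
for $P$ at a point of level $c$; by continuity, such a $w$ is active there
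for $f_jP$ as well. These are the counterparts of conditions (iii) and (iv).

\noindent
(2) The proof recovers an arbitrary MV polytope from its vertices indexed by
$W_- \cup \{e\}$. Hence, if (ii) is replaced by $\mu_e'=\mu_e-ah_j$, the same
procedure yields any power of $f_j$ or of the raising operator $e_j$,
whenever the result is nonzero.
\end{rem}

\subsection{Description of $f_j$ in terms of Lusztig data.}

Fix an arbitrary reduced word $\bi$ for $w_0$.
Let $\iota:\Fh^{\ast} \to \Fh$ be the $W$-equivariant linear isomorphism with
$\iota(\alpha_j)=h_j$; note that $\iota(\Lambda_j)=\Lambda_j^{\vee}$.

\begin{dfn}
A \emph{trail} is a vector $\pi=(n_1,\dots,n_m) \in \BZ_{\ge 0}^m$ such that
$F_{i_m}^{n_m}\cdots F_{i_1}^{n_1}v_{s_j\Lambda_j}$ is a nonzero
lowest weight vector of $V(\Lambda_j)$. Its weights are
\begin{equation*}
\nu_k(\pi):=s_j\Lambda_j-\sum_{l \le k}n_l\alpha_{i_l}, \qquad 0 \le k \le m.
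\end{equation*}
A trail is \emph{optimal} for $L \in \BR_{\ge 0}^m$ if it minimizes
$\sum_kn_kL_k$ among all trails.
\end{dfn}

These are the $\bi$-trails from $s_j\Lambda_j$ to $w_0\Lambda_j$ of \cite{BZ2}.
For a trail $\pi$, we set
\begin{equation*}
\delta_k(\pi):=\iota\bigl(w_k\nu_k(\pi)-\Lambda_j\bigr), \qquad
r_k(\pi):=-\tfrac{1}{2}\pair{\nu_{k-1}(\pi)+\nu_k(\pi)}{\iota(\alpha_{i_k})},
\end{equation*}
and $r(\pi):=(r_1(\pi),\dots,r_m(\pi))$.
Then $\delta_0=-h_j$ and $\delta_m=0$. Also, since
$s_{i_k}\nu_k-\nu_{k-1}=-\frac{1}{2}\pair{\nu_{k-1}+\nu_k}{h_{i_k}}\alpha_{i_k}$,
we have
\begin{equation} \label{eq:delta}
\delta_k(\pi)-\delta_{k-1}(\pi)=r_k(\pi)\,\beta_k^{\vee}.
\end{equation}

Recall that $\theta_j$ is the coefficient of $\alpha_j$ in the highest root.
Let $0=a_0<a_1<\dots<a_R=1$ be the fractions in $[0,1]$ with
denominator at most $\theta_j$. Thus $R=1,\,2,\,4,\,6,\,10,\,12$
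for $\theta_j=1,\dots,6$, respectively.

\begin{thm} \label{thm:trail}
{\rm (1)} For each $L \in \BR_{\ge 0}^m$, there is a unique lowest optimal
trail $\pi_L$. That is, $\nu_k(\pi)-\nu_k(\pi_L) \in \sum_i\BZ_{\ge 0}\alpha_i$
for all $k$ and all trails $\pi$ optimal for $L$.

\noindent
{\rm (2)} Let $P \in \mv$. Set $L^0:=\psi_{\bi}(P)$, and for $1 \le p \le R$,
\begin{equation*}
\pi_p:=\pi_{L^{p-1}}, \qquad L^p:=L^{p-1}+(a_p-a_{p-1})\,r(\pi_p).
\end{equation*}
Then all $L^p$ lie in $\BR_{\ge 0}^m$, and $\psi_{\bi}(f_jP)=L^R$.
The vertices of $f_jP$ along $\bi$ are
\begin{equation*}
\mu_{w_k}'=\mu_{w_k}+\sum_{p=1}^R(a_p-a_{p-1})\,\delta_k(\pi_p).
\end{equation*}
In particular, if $\theta_j=1$, then $f_j$ acts by $L \mapsto L+r(\pi_L)$.
\end{thm}

We prove this theorem in \S\ref{subsec:proof}.

\begin{ex}
Let $\Fg$ be of type $C_2$, with $\alpha_1$ short. Take $j=1$, so that
$\theta_j=2$, and $\bi=(2,1,2,1)$. From the lowest to the highest,
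the trails are $(1,1,0,0)$, $(1,0,0,1)$, $(0,0,1,1)$, and
their vectors $r(\pi)$ are $(0,0,0,1)$, $(0,-1,2,0)$, $(-2,1,0,0)$.
For $L^0=(1,0,0,0)$ we obtain $L^1=(0,\frac{1}{2},0,0)$ and $L^2=(0,0,1,0)$.
A single move would give $(-1,1,0,0)$, so the subdivision of $[0,1]$
cannot be omitted.
\end{ex}

\subsection{Proof of Theorem~\ref{thm:trail}.}
\label{subsec:proof}

The main point is that the logarithmic derivative of $\Phi_{\gamma}$ is
an average over trails. We write $t^{\pi}:=t_1^{n_1}\cdots t_m^{n_m}$.

\begin{lem} \label{lem:average}
Trails exist, and there are nonzero real constants $C_{\pi}$ such that,
for every lift $y=y_{\bi}(t)$ and every $\gamma=w_k\Lambda_i$,
\begin{equation} \label{eq:average}
\frac{\Phi_{\gamma}'(1)}{\Phi_{\gamma}(1)}\,\sum_{\pi}C_{\pi}t^{\pi}
=-\sum_{\pi}C_{\pi}t^{\pi}\,\pair{\gamma}{\delta_k(\pi)}.
\end{equation}
\end{lem}

\begin{proof}
Let $(\cdot\,,\cdot)$ be the invariant form on $\Fg$ with $(E_j,F_j)=1$,
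so that $(\iota(\lambda),h)=\pair{\lambda}{h}$.
Write $v:=v_{\Lambda_j}$ and $v':=v_{s_j\Lambda_j}=F_jv$.
For all $Z \in \Fg$, we have
\begin{equation} \label{eq:form}
v_{\Lambda_i}^{\ast}(Zv_{\Lambda_i})=(Z,\iota(\Lambda_i)), \qquad
v_{\Lambda_j}^{\ast}(Zv')=(Z,F_j).
\end{equation}
Put $Y:=\kappa\Ad(g)F_j$ and $X:=\Ad(y_{\le k})\,\iota(\Lambda_i)$.
By \eqref{eq:ansatz}, \eqref{eq:form}, and the $N_-$-invariance of
$v_{\Lambda_i}^{\ast}$,
\begin{equation*}
\frac{\Phi_{\gamma}'(1)}{\Phi_{\gamma}(1)}
=\frac{v_{\Lambda_i}^{\ast}(Ygv_{\gamma})}{\Delta_{\gamma}(g)}
=v_{\Lambda_i}^{\ast}(y_{\le k}^{-1}\,Y\,y_{\le k}v_{\Lambda_i})
=(Y,X)=\kappa\,\eta(Xgv'),
\end{equation*}
where $\eta:=v_{\Lambda_j}^{\ast} \circ g^{-1}$.
Since $g \in B$, we have $\eta(v)=\Delta_{\Lambda_j}(g)^{-1}$, and
$\kappa gv'$ is a linear combination of $v$ and $v'$ in which the coefficient
of $v$ is $\Delta_{\Lambda_j}(g)$. As $\eta(gv')=0$, it follows that
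$\eta(v') \ne 0$ and $\kappa gv'=v/\eta(v)-v'/\eta(v')$. Hence
\begin{equation} \label{eq:two}
\frac{\Phi_{\gamma}'(1)}{\Phi_{\gamma}(1)}
=\frac{\eta(Xv)}{\eta(v)}-\frac{\eta(Xv')}{\eta(v')}.
\end{equation}

The form $\phi:=v_{\Lambda_j}^{\ast} \circ \ol{w}_0$ takes the coefficient of
a lowest weight vector, and is $N$-invariant. Since $g\ol{w}_0 \in yN$, we get
\begin{equation*}
\eta=\phi \circ y^{-1}, \qquad
\eta \circ X=\phi \circ y_{>k}^{-1} \circ \iota(\Lambda_i) \circ y_{\le k}^{-1}.
\end{equation*}
Expanding $y^{-1}=y_{i_m}(-t_m)\cdots y_{i_1}(-t_1)$, we find that
\begin{equation*}
\eta(v')=\sum_{\pi}C_{\pi}t^{\pi}, \qquad
\eta(Xv')=\sum_{\pi}C_{\pi}t^{\pi}\,\pair{\nu_k(\pi)}{\iota(\Lambda_i)},
\end{equation*}
where $\pi$ runs over the trails, and $C_{\pi} \ne 0$.
The same expansion applies to $v$. By \eqref{eq:ansatz}, $\eta(v)$ is
the single monomial $\prod_lt_l^{\pair{\Lambda_j}{\beta_l^{\vee}}}$.
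So only one sequence of exponents contributes, and its weight after $k$ steps
is $w_k^{-1}\Lambda_j$.
Thus $\eta(Xv)/\eta(v)=\pair{w_k^{-1}\Lambda_j}{\iota(\Lambda_i)}$. Since
$\pair{\nu_k(\pi)-w_k^{-1}\Lambda_j}{\iota(\Lambda_i)}=\pair{\gamma}{\delta_k(\pi)}$,
equation \eqref{eq:two} becomes \eqref{eq:average}.
\end{proof}

We deduce the theorem from three claims.

\begin{claim} \label{c1}
Let $Q$ be a real MV polytope such that the vertices of $f_j^aQ$ are defined and
affine in $a$ on a neighborhood of $0$, with derivatives $\dot{\mu}_w$.
Then every trail $\pi$ optimal for $\psi_{\bi}(Q)$ satisfies
$\delta_k(\pi)=\dot{\mu}_{w_k}$ for all $k$.
\end{claim}

Let $L:=\psi_{\bi}(Q)$, and take the lift with $t_l=b_lq^{L_l}$, where
$b \in \BR_{>0}^m$ is arbitrary. Let $\gamma=w_k\Lambda_i$.
The function $\min_r(\val\Phi_{\gamma,r}-ra)$ of Proposition~\ref{prop:poly}\,(2)
is affine near $0$, with slope $\pair{\gamma}{\dot{\mu}_{w_k}}$.
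Hence $\val\Phi_{\gamma,r}$ is minimal for exactly one $r$, namely
$r=-\pair{\gamma}{\dot{\mu}_{w_k}}$, and
$\Phi_{\gamma}'(1)/\Phi_{\gamma}(1)$ tends to this number as $q \to 0$.
The terms of lowest order in $q$ in \eqref{eq:average} now give
\begin{equation*}
\sum_{\pi\ \text{optimal}}C_{\pi}b^{\pi}\,
\pair{\gamma}{\delta_k(\pi)-\dot{\mu}_{w_k}}=0.
\end{equation*}
This holds for all $b$, and the monomials $b^{\pi}$ are distinct, so
every term vanishes. As $i$ is arbitrary, Claim~\ref{c1} follows.

\begin{claim} \label{c2}
Let $P$ be a real MV polytope, and $L:=\psi_{\bi}(P)$. Then there is a lowest
optimal trail $\pi_L$, and $\delta_k(\pi_L)$ is the right derivative at $a=0$ of
the vertex of $f_j^aP$ indexed by $w_k$.
\end{claim}

The vertices of $f_j^aP$ are affine in $a$ on some interval $[0,\epsilon]$.
A trail is determined by its vectors $\delta_k$. So by Claim~\ref{c1},
the polytopes $f_j^aP$, $0<a<\epsilon$, all have the same unique optimal trail,
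and this trail gives the required derivatives. Call it $\pi_L$.
By continuity, it is optimal for $L$.

We show that $\pi_L$ is the lowest. Let $\pi$ be a vertex of the convex hull of
the trails optimal for $L$, and choose $L' \in \BR^m$ such that
$\sum_ln_lL_l'$ is minimized on this hull at $\pi$ alone.
Since $\sum_ln_l$ is the same for all trails, we may assume that
$L' \in \BR_{\ge 0}^m$. For small $s>0$, $\pi$ is the only optimal trail
for $L+sL'$. Let $P_s$ be the polytope with this Lusztig datum.
The previous paragraph, applied to $P_s$, and the concavity in
Proposition~\ref{prop:poly}\,(2) give
\begin{equation*}
M_{\gamma}(f_j^aP_s) \le M_{\gamma}(P_s)+a\pair{\gamma}{\delta_k(\pi)}
\qquad \text{for } a \ge 0 \text{ and } \gamma=w_k\Lambda_i.
\end{equation*}
Let $s \to 0$, and then differentiate at $a=0$. We obtain
$\pair{\gamma}{\delta_k(\pi_L)} \le \pair{\gamma}{\delta_k(\pi)}$, that is,
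$\pair{\Lambda_i}{\iota(\nu_k(\pi)-\nu_k(\pi_L))} \ge 0$ for all $i$.
Since $\nu_k$ is an affine function of $\pi$, these inequalities extend from
the vertices of the hull to all optimal trails. This proves Claim~\ref{c2}.

\begin{claim} \label{c3}
If $P \in \mv$, then the vertices of $f_j^aP$ are affine in $a$ on
each interval $[a_{p-1},a_p]$.
\end{claim}

Take the lift with $t_l=q^{L_l}$. Its frame is defined over $\BR(q)$,
so the nonzero $\Phi_{\gamma,r}$ have integer valuations.
Suppose that the derivative of the vertex indexed by $w$ jumps at some $a>0$.
By Proposition~\ref{prop:poly}\,(2), the jump of the slope of each $M_{\gamma}$
at $a$ is an integer whose product with $a$ is also an integer.
Hence $a$ is rational, and its reduced denominator $n$ divides all these jumps.
The derivative of the vertex therefore jumps by $n\xi$, with
$0 \ne \xi \in \Fh_{\BZ}$.

Since no nonzero element of the coroot lattice is minuscule, there is
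a root $\beta$ with $\pair{\beta}{\xi} \ge 2$. By Claim~\ref{c2}, applied to
a reduced word passing through $w$, both one-sided derivatives lie in
$\mathrm{conv}(W\Lambda_j^{\vee})-\Lambda_j^{\vee}$.
On $\mathrm{conv}(W\Lambda_j^{\vee})$, the root $\beta$ takes values in
$[-\theta_j,\theta_j]$. Thus $2n \le \pair{\beta}{n\xi} \le 2\theta_j$,
which proves Claim~\ref{c3}.

\vspace{3mm}

Claim~\ref{c2} contains part (1) of Theorem~\ref{thm:trail}.
Claims~\ref{c2} and \ref{c3}, together with \eqref{eq:delta}, show by induction
on $p$ that $\psi_{\bi}(f_j^{a_p}P)=L^p$, and that on $[a_{p-1},a_p]$
the vertex indexed by $w_k$ moves by $(a_p-a_{p-1})\delta_k(\pi_p)$.
This completes the proof of the theorem. \qed

\subsection{Description of $f_j$ in terms of BZ data.}

At the price of a larger representation, the iteration can be avoided altogether.
Let $\gamma \in W\Lambda_i$. As in \cite{BaK}, write $\gamma=\gamma_+-\gamma_-$,
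where $\gamma_{\pm}:=\sum_l\max(0,\pm\pair{\gamma}{h_l})\Lambda_l$, and
put $\lambda:=-w_0\gamma_-$. Since $\Lambda_i$ is the dominant conjugate of
$\gamma_++w_0\lambda$, the module $V(\Lambda_i)$ occurs exactly once in
$V(\gamma_+) \otimes V(\lambda)$ (\cite{PRV}).
Let $p_{\gamma}$ be the projection onto it.
Write $\bj=(j_1,\dots,j_m)$, and let $\mathcal{T}_{\gamma}$ be the finite set of
$n \in \BZ_{\ge 0}^m$ such that
\begin{equation*}
v_{\Lambda_i}^{\ast}\,p_{\gamma}\bigl(v_{\gamma_+} \otimes
F_{j_1}^{n_1}\cdots F_{j_m}^{n_m}v_{\lambda}\bigr) \ne 0.
\end{equation*}

\begin{prop} \label{prop:bz}
Let $P \in \mv$, and $\psi_{\bj}(P)=(L_1,\dots,L_m)$.
For every $\gamma \in \Gamma$,
\begin{equation*}
M_{\gamma}(f_jP)=\pair{\gamma_+}{\mu_e-h_j}
+\min_{n \in \mathcal{T}_{\gamma}}\Bigl(n_1+\sum_{k=1}^mn_kL_k\Bigr).
\end{equation*}
\end{prop}

\begin{proof}
The vector $v_{\gamma_+} \otimes v_{w_0\lambda}$ has weight $\gamma$ and
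generates the tensor product. So we may normalize $p_{\gamma}$ to send it to
$v_{\gamma}$. Let $y=y_{\bj}(t)$ be a lift of $f_jP$, with frame $g$.
By \eqref{eq:ansatz} with $k=0$ and $k=m$,
\begin{equation*}
\Delta_{\gamma}(g)=\Delta_{\gamma_+}(g)\;
v_{\Lambda_i}^{\ast}\,p_{\gamma}(v_{\gamma_+} \otimes yv_{\lambda}).
\end{equation*}
The first factor has valuation $\pair{\gamma_+}{\mu_e-h_j}$.
The second is a polynomial in $t$ whose set of exponents is $\mathcal{T}_{\gamma}$.
We have $\val t=(L_1+1,L_2,\dots,L_m)$, so the formula follows on choosing
the leading coefficients of the $t_k$ to be generic.
\end{proof}

In the simply-laced types, polynomials of this kind (twisted minors) are
described by means of preprojective algebra modules in \cite{GLS}.

\section{The original Anderson-Mirkovi\'c conjecture.}
\label{sec:am}

\subsection{The nodes at which the conjecture holds.}

We number the nodes of $B_n$ and $C_n$ so that $n$ is the end node
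on the double bond.

\begin{thm} \label{thm:class}
The AM conjecture holds for $(\Fg,j)$ in the following cases, and in no others:

{\rm (a)} $\Fg$ is of type $A$;

{\rm (b)} $\Fg$ is of type $B_n$ or $C_n$, and $j=n$;

{\rm (c)} $\Fg$ has rank $2$.
\end{thm}

Case (a) is Kamnitzer's theorem, and case (b) for $C_n$ follows from
\cite[Theorem~3.5]{JS}; compare also the formulas of \cite[\S3.1]{NS} for case (b).

\subsection{Proof of Theorem~\ref{thm:class}.}

We use the following reformulation (\cite[\S3.3]{JS};
cf. \cite[Proposition~5.3]{Kam2}). A pseudo-Weyl polytope $P'$ satisfying
(i) and (ii) has $M_{\gamma}(P')=M_{\gamma}(P)$ whenever $\pair{\gamma}{h_j} \le 0$,
and it satisfies (iii) and (iv) if and only if
\begin{equation} \label{eq:reform}
M_{\gamma}(P') \le M_{\gamma}^{\AM}(P)
\quad \text{for all $\gamma \in \Gamma$ with } d:=\pair{\gamma}{h_j}>0.
\end{equation}
So the conjecture holds if \eqref{eq:am} is always an equality.

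\paragraph{Cases (a) and (b).}
By Proposition~\ref{prop:poly}\,(3), equality holds in \eqref{eq:am} if
$0$ and $-d$ are the only slopes of $M_{\gamma}(f_j^aP)$, $a \ge 0$.
This is automatic if $d=1$, which covers type $A$, the node $n$ of $C_n$,
and the spin weights $\gamma$ of $B_n$.
Let $\Fg$ be of type $B_n$ and $j=n$, and use the standard coordinates.
Then $\iota$ is multiplication by $2$, and the weights of $V(\Lambda_n)$ are
$(\pm\frac{1}{2},\dots,\pm\frac{1}{2})$. Hence every $\delta_k(\pi)$ lies in
$\{0,-2\}^n$. The chamber weights $\gamma$ other than the spin weights lie in
$\{0,\pm 1\}^n$, so $d=2$, and the slopes are even by Claim~\ref{c2}.

\paragraph{Case (c).}
It is enough to show that $M_{\gamma}(f_jP)$ equals $M_{\gamma}$ or
$M_{s_j\gamma}+cd$. This is clear for $\gamma=\Lambda_j$.
Otherwise, let $w<w^+$ be the two elements of $W$ which carry a fundamental weight
to $\gamma$. Both lie in $W_+$, since $d>0$, and $w \ne e$.
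By the proof of Theorem~\ref{thm:ggms}, there is a point $h$ whose active interval
$[u,v]$ for $f_jP$ satisfies $u<w<v$.
In the dihedral group $W$, any two elements of different lengths are comparable.
So $[u,v]$ contains the other element of the same length as $w$,
and that element lies in $W_-$.
By Lemma~\ref{lem:compare}\,(2), the level of $h$ is at most $c$.

If the level is less than $c$, then $\mu_w'=\mu_w$ by Lemma~\ref{lem:compare}\,(1).
If it equals $c$ and $s_jw \le v$, then $\mu_w'=\sigma(\mu_{s_jw})$
by Lemma~\ref{lem:compare}\,(2).
In the remaining case, $v$ has the same length as $s_jw$ and differs from it,
so $v=w^+$. Since $v$ is also active at $h-\epsilon\rho^{\vee}$,
Lemma~\ref{lem:compare}\,(1) gives $\mu_{w^+}'=\mu_{w^+}$.
In each case, pairing with $\gamma$ gives the assertion.

\paragraph{The remaining cases.}
Now $\Fg$ has rank at least $3$ and is not of type $A$, and
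$j$ is joined to some node $k$ by a single bond.
The dominant root conjugate to $\alpha_j$ is then a fundamental weight:
it is $\Lambda_2$ in types $B$, $C$, $D$, the highest root in type $E$, and
the highest long or short root in type $F$. Thus $\alpha_j \in \Gamma$.

Let $P$ be the MV polytope whose Lusztig datum is $(2,0,\dots,0)$ for a word
beginning with $(k,j,k)$. It is the segment from $-2h_k$ to $0$. Hence
$c=1$, $M_{\alpha_j}=0$, $M_{-\alpha_j}=-2$, and $M_{\alpha_j}^{\AM}(P)=0$.
The braid move between $(k,j,k)$ and $(j,k,j)$ acts by
\begin{equation*}
(L_1,L_2,L_3) \mapsto (L_2+L_3-p,\ p,\ L_1+L_2-p), \qquad p=\min(L_1,L_3).
\end{equation*}
It sends $(2,0,0)$ to $(0,0,2)$, and $(1,0,2)$ to $(1,1,0)$.
So $f_jP$ has Lusztig datum $(1,1,0,\dots,0)$ for the original word, and
has the vertex $\mu_{s_k}'=-h_j-h_k$. Therefore
\begin{equation} \label{eq:strict}
M_{\alpha_j}(f_jP) \le M_{\alpha_j}^{\AM}(P)-1.
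\end{equation}
As observed in \cite{JS} for an example in type $D_4$, a strict inequality
of this kind need not contradict the conjecture, since the numbers
$M_{\gamma}^{\AM}$ may give negative edge lengths. We remove this obstacle by
lengthening all the edges.

Multiplying every $t_l$ by $q$ conjugates a lift by $q^{-\rho^{\vee}}$, and so
has the same effect for every reduced word. Hence adding $1$ to the length of
every edge of an MV polytope $Q$ gives an MV polytope $Q^+$, and
$f_j(Q^+)=(f_jQ)^+$. The vertex of $Q^+$ indexed by $w$ is obtained from that of
$Q$ by subtracting $w\rho^{\vee}+\rho^{\vee}$. Consequently $c$ decreases by $1$,
and for $\gamma \in W\Lambda_i$, both $M_{\gamma}$ and $M_{\gamma}^{\AM}$ decrease by
$\pair{\Lambda_i+\gamma}{\rho^{\vee}}$. Thus \eqref{eq:strict} also holds for $P^+$.

Now increase $M_{\alpha_j}$ by $1$ in the BZ datum of $f_j(P^+)$, and keep
all the other entries. By \eqref{eq:length}, no edge length decreases by
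more than $1$, so we obtain a pseudo-Weyl polytope $P'$.
It satisfies (i) and (ii), because $\pair{\alpha_j}{h_j}>0$ and $\alpha_j$ is
not a fundamental weight. It satisfies \eqref{eq:reform} for $P^+$, by
\eqref{eq:am} and \eqref{eq:strict}. But $P'$ is strictly contained in $f_j(P^+)$.
Hence the AM conjecture fails for $P^+$.
This completes the proof of Theorem~\ref{thm:class}. \qed

\end{document}
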